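# Densities of local times and additive functionals of fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be a fractional Brownian motion with $N$ parameters, values in $\mathbb R^d$ and Hurst index $H<N/d$. We determine when the integral $\int_{[0,1]^N}f(B(t))\,dt$ has an absolutely continuous law. No regularity is imposed on $f$, which may even be a signed measure. The law is absolutely continuous if and only if $f$ is not constant near the starting point. For real-valued $B$, its singular part is always at most a single atom. Furthermore, the local times at finitely many levels have an infinitely differentiable joint density on the open positive orthant. In the real-valued case all results hold for every $H\in(0,1)$. The proofs do not require the functional to be differentiable in any sense.

## 1. Introduction

Let $B=(B(t))_{t\in\mathbb R^N}$ be a continuous centered Gaussian field in $\mathbb R^d$ with $B(0)=0$. Its coordinates are independent and satisfy $\mathbb E(B_i(t)-B_i(s))^2=|t-s|^{2H}$, where $0<H<1$. We put $T=[0,1]^N$ and always assume that
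$$\beta:=N-Hd>0 .$$
This is no restriction if $d=1$. The occupation measure of $B$ on $T$ then has a continuous, compactly supported density $L(x)$, the local time [Berman (1973), Pitt (1978), Geman and Horowitz (1980)].

Our subject is the law of the *additive functional*
$$A(\mu)=\int_{\mathbb R^d}L(x)\,\mu(dx),\tag{1.1}$$
where $\mu$ is a locally finite signed measure. If $\mu(dx)=f(x)dx$, then $A(\mu)=\int_Tf(B(t))dt$. Occupation times of Borel sets are special cases, and so is the local time $L(x)=A(\delta_x)$ itself. We ask whether these random variables have densities.

For ordinary Brownian motion, the Markov property gives access to such laws. For example, $L(0)$ is half-normal. For $H\ne1/2$ no explicit description is known, although $L(0)$ is the limit in the basic limit theorems for additive functionals [see Jaramillo, Nourdin, Nualart and Peccati (2023)]. Existing results mainly concern tails. Chen, Li, Rosiński and Shao (2011) treat the upper tail, and Mönch (2022) the lower one.

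The standard tools for densities of Gaussian functionals are the stratification method [Davydov, Lifshits and Smorodina (1998)] and Malliavin calculus [Bouleau and Hirsch (1991)]. Both differentiate the functional along Cameron–Martin directions. They apply to regular integrands, as in Dung, Hang and Thuy (2021), and to level sets of smooth fields, as in Angst and Poly (2020). For local time the situation is less favorable. If $N=d=1$, the known Sobolev regularity of $L(x)$ on Wiener space is any order below $(1-H)/(2H)$ [Nualart and Vives (1992), Coutin, Nualart and Tudor (2001)]. This gives one derivative only if $H<1/3$, and it never gives infinitely many. We know of no earlier proof that local time has a density for all $H$, or that it has a smooth density for any $H\neq1/2$.

Section 2 gives a necessary and sufficient condition for absolute continuity of (1.1), valid for every $\mu$. Section 3 states that local times have smooth joint densities.

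Both results follow from one estimate for conditional characteristic functions. It is prepared in Section 4, where $B$ is decomposed into independent scales, and stated in Section 5. Several ingredients are familiar. Conditioning in order to factorize a characteristic function goes back at least to Dobrushin and Tirozzi (1977) and Götze and Hipp (1983). Fournier and Printems (2010) and Debussche and Romito (2014) obtain densities without Malliavin calculus by choosing an approximation separately at each frequency. The main new point is a choice of scale that works for an arbitrary measure $\mu$. All proofs are given in the Appendix.

## 2. Absolute continuity

There is an obvious obstruction to a density. If $\mu(dx)=c\,dx$ on a ball around the origin, then $A(\mu)=c$ whenever the path stays in this ball.

**Definition 1.** The measure $\mu$ is *flat* at $x$ if it is a constant multiple of Lebesgue measure on some neighborhood of $x$. The constant may be zero. We write $D(\mu)$ for the set of points at which $\mu$ is not flat.

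The first theorem says that there is no other obstruction.

**Theorem 1.** *Let $Hd<N$, and let $\mu$ be any locally finite signed measure on $\mathbb R^d$.*

*(a) For every Borel set $Z\subset\mathbb R$ of Lebesgue measure zero,*
$$\mathbb P\big(A(\mu)\in Z\ \text{ and }\ L(x)>0\text{ for some }x\in D(\mu)\big)=0 .$$

*(b) If $\mu$ is not flat at $0$, the law of $A(\mu)$ is absolutely continuous. If $\mu$ is flat at $0$, the law has an atom.*

*(c) Let $d=1$ and let $\mu$ be flat at $0$. Let $(x_-,x_+)$ be the largest open interval containing $0$ on which $\mu$ has a constant density $c$. Then the law of $A(\mu)$ is the sum of an absolutely continuous measure and an atom at $c$ of mass*
$$\mathbb P\big(x_-\le B(t)\le x_+\text{ for all }t\in T\big).$$

For example, the time spent in a Borel set $E$ has a density exactly when both $E$ and its complement meet every neighborhood of $0$ in positive measure. The set may be a nowhere dense Cantor set. The theorem equally covers nowhere differentiable integrands and singular measures. Lévy's arcsine law shows that the density need not be bounded.

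*Remark.* Absolute continuity passes to every process whose law on $C(T)$ is absolutely continuous with respect to that of $B$. For $N=d=1$ and $H\le1/2$, this includes the solution of $dX=b(X)dt+dB$, $X(0)=0$, with bounded measurable $b$ [Nualart and Ouknine (2002)].

## 3. Smooth densities for local times

For point masses the same method gives much more.

**Theorem 2.** *Let $Hd<N$, and let $x_1,\dots,x_q\in\mathbb R^d$ be distinct. The restriction of the law of $(L(x_1),\dots,L(x_q))$ to $(0,\infty)^q$ has a $C^\infty$ density.*

By Lemma 2 below, $\mathbb P(L(x)=0)=\mathbb P(x\notin B(T))$. In particular, the law of $L(0)$ is carried by $(0,\infty)$ and is entirely described by this smooth density. The boundary of the orthant has to be excluded, since already the half-normal density jumps at zero. We make no claim about analyticity of the density, or about the range $Hd\ge N$.

## 4. Decomposition into scales

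A *cube of generation $k$* is a closed dyadic subcube of $T$ with side $2^{-k}$. For a finite union $J$ of such cubes, let $L(\cdot,J)$ be the continuous local time on $J$, and put $A(\mu,J)=\int L(x,J)\mu(dx)$. The function $L(\cdot,J)$ is determined by $B|_J$ and vanishes outside $B(J)$. For random variables, $\|\cdot\|_p$ denotes the norm of $L^p(\mathbb P)$.

We use two standard consequences of strong local nondeterminism [Pitt (1978), Xiao (1997)]. For every $p<\infty$ and every cube $J$ of generation $k$,
$$\sup_x\|L(x,J)\|_p\le C_p2^{-k\beta}.\tag{4.1}$$
Moreover, there is a $\gamma\in(0,1)$ such that, on any fixed ball,
$$|L(x)-L(y)|\le\Gamma|x-y|^\gamma,\tag{4.2}$$
where the random variable $\Gamma$ has finite moments of all orders.

Let $\psi\ge0$ be a nonzero smooth radial function with compact support in the open unit ball of $\mathbb R^N$. Let $W$ be an $\mathbb R^d$-valued white noise on $\mathbb R^N\times(0,\infty)$, and put
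$$\kappa_t(u,s)=s^{H-(N+1)/2}\,\psi\big((t-u)/s\big).$$
The squared $L^2$ norm of $\kappa_t-\kappa_{t'}$ is finite. By scaling and rotation invariance, it is a multiple of $|t-t'|^{2H}$. After normalizing $\psi$, we may therefore assume that $B(t)=W(\kappa_t-\kappa_0)$. Define the rough and the smooth part of $B$ at generation $k$ by
$$R_k(t)=W\big(\kappa_t1_{\{s\le2^{-k}\}}\big),\qquad S_k=B-R_k .$$
The coordinates of $R_k(t)$ have standard deviation $\sigma_k=\sigma_02^{-kH}$. The field $S_k$ is smooth and measurable with respect to
$$\mathcal F_k=\sigma\big(W\text{ restricted to }\{s>2^{-k}\}\cup\{|u|<s\}\big).$$
These $\sigma$-fields increase to $\sigma(W)$. For $k\ge2$, let $T_k$ be the closure of $T\setminus[0,2^{1-k}]^N$.

On a cube $K\subset T_k$ of generation $k$, the field $R_k$ uses only the noise in
$$\{(u,s):\operatorname{dist}(u,K)<s\le2^{-k}\}.\tag{4.3}$$
This region is disjoint from the one generating $\mathcal F_k$. Sorting the cubes by their integer coordinates modulo $3$ gives $3^N$ *classes*. Within each class, the regions (4.3) are pairwise disjoint.

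The fields $R_k$ and $\nabla S_k$ are rescaled copies of the continuous stationary Gaussian fields $R_0$ and $\nabla S_0$. Gaussian tail bounds and a union bound over $2^{kN}$ cubes give, for $k\ge1$,
$$\Big\|\sup_T|R_k|\Big\|_p\le C_pk2^{-kH},\qquad\Big\|\sup_T|\nabla S_k|\Big\|_p\le C_pk2^{k(1-H)}.\tag{4.4}$$

Let $\varphi_\sigma$ be the density of $N(0,\sigma^2I_d)$, and put $w_k(y)=\sigma_k^{-d}e^{-|y|/\sigma_k}$. For a finite signed measure $\mu$, with total variation $\|\mu\|$, define
$$\mu_k=\mu*\varphi_{\sigma_k},\qquad M_k(\mu,J)=\int_J\mu_k(S_k(t))\,dt,\qquad Q_k=|\nabla\mu_{k+2}|^2*w_k .$$

**Lemma 1.** *Let $p\ge2$, and let $J\subset T_k$ be a union of cubes of generation $k$.*

*(a) $\mathbb E(A(\mu,J)\mid\mathcal F_k)=M_k(\mu,J)$.*

*(b) The increments satisfy*
$$\mathbb E\big(|M_{k+1}(\mu,J)-M_k(\mu,J)|^p\mid\mathcal F_k\big)^{2/p}\le C_p2^{-k(N+2H)}\int_JQ_k(S_k(t))\,dt .$$

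*(c) For every integrable $g\ge0$,*
$$\Big\|\int_J(g*w_k)(S_k(t))\,dt\Big\|_p\le C\sup_x\|L(x,J)\|_p\int g(y)\,dy .$$

*(d) $\|A(\mu)-M_k(\mu,T_k)\|_p\le C_p\|\mu\|2^{-k\beta/2}$.*

The decomposition also shows that a fixed level cannot be hit without accumulating local time.

**Lemma 2.** *For each fixed $x\in\mathbb R^d$, the events $\{L(x)>0\}$ and $\{x\in B(T)\}$ agree almost surely. In particular, $L(0)>0$ almost surely.*

## 5. Bounding characteristic functions

For a family of cubes $J$ of one generation, we will write
$$B=Y+\sum_J\xi_Jh_J.\tag{5.1}$$
Here $h_J$ is a deterministic function supported in $J$, and the standard Gaussian vectors $\xi_J$ are independent of each other and of $Y$. Formula (5.1) is a compactly supported version, for many windows at once, of the splitting into a local component and an uncorrelated remainder in Kneip, Poss and Sarda (2016).

Given $Y$, the functional $A(\mu)$ is a sum of independent terms. The size of the cubes has to be adapted to the frequency $\Theta$. If they are too small, the sum has too little variance. If they are too large, single terms fluctuate by more than $1/\Theta$, and their variances no longer control their characteristic functions.

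The choice is governed by the numbers
$$\Theta^22^{-k(N+2H)}\int|\nabla\mu_k|^2 ,$$
which measure the variance that generation $k$ contributes to $\Theta A(\mu)$. We take the *last* $k$ for which a localized version of this quantity exceeds a small power of $\Theta$. Generation $k$ then supplies enough variance. At the same time, all finer generations are bounded, and by (4.1) a single cube receives only a small fraction of their variance.

Call a sequence *negligible* if it is $O(2^{-rn})$ for every $r>0$.

**Proposition 1.** *Let $U$ be an open ball. Let $\mu$ be a finite signed measure that is not a multiple of Lebesgue measure on the concentric ball of half the radius. There is an $a>0$ such that, for all large $n$, one can find a $\sigma$-field $\mathcal G_n$, an event $G_n\in\mathcal G_n$ and a nonrandom probability measure $\pi_n$ on $U$ with the following properties.*

*(i) If a locally finite signed measure $\nu$ equals $\theta\mu$ on $U$, where $2^{n-3}\le|\theta|\le2^n$, then*
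$$\big|\mathbb E(e^{iA(\nu)}\mid\mathcal G_n)\big|\le\exp(-2^{an})\quad\text{a.s. on }G_n .$$

*(ii) For every $\eta>0$, the sequence $\mathbb P(G_n^c\cap\{A(\pi_n)\ge\eta\})$ is negligible.*

*(iii) $\sup_x\|L(x)-\mathbb E(L(x)\mid\mathcal G_n)\|_2\le2^{-an}$.*

*(iv) If $\mu=\delta_x$, where $x$ is the center of $U$, then $\int|y-x|\,\pi_n(dy)\le2^{-an}$.*

## Appendix: Proofs

Positive constants $c,C,C_p$ may change from line to line. They do not depend on $n$, on generations or on cubes. We often use the following consequence of Markov's inequality: if $\|Z_n\|_p\le C_p2^{-cn}$ for all $p$, then $\mathbb P(|Z_n|>\eta)$ is negligible for every $\eta>0$.

**Proof of Theorem 1.** (a) Suppose that $L(x)>0$ for some $x\in D(\mu)$. By continuity, there are a ball $U$ with rational center and radius and a rational $\eta>0$ such that $\min_{\bar U}L\ge2\eta$, while $x$ lies in the concentric ball of half the radius. It suffices to treat each of these countably many pairs $(U,\eta)$.

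Let $\chi:\mathbb R\to[0,1]$ be Lipschitz, with $\chi=0$ on $(-\infty,\eta]$ and $\chi=1$ on $[2\eta,\infty)$. Put
$$\Phi=\chi\Big(\min_{\bar U}L\Big),\qquad\lambda(\cdot)=\mathbb E\big(\Phi\,1_{\{A(\mu)\in\cdot\}}\big).$$
We show that $\lambda$ is absolutely continuous. Apply Proposition 1 to the restriction of $\mu$ to $U$.

Let $\mathcal N$ be a $\delta$-net of $\bar U$ with at most $C\delta^{-d}$ points, where $\delta=2^{-an/(2d)}$. Set
$$\Phi_n=1_{G_n}\,\chi\Big(\min_{x\in\mathcal N}\mathbb E(L(x)\mid\mathcal G_n)\Big).$$
If $\Phi>0$, then $A(\pi_n)\ge\eta$. Hence (4.2), (ii) and (iii) give
$$\mathbb E|\Phi-\Phi_n|\le C\delta^\gamma+C\delta^{-d}2^{-an}+\mathbb P(G_n^c,\ \Phi>0)\le C2^{-cn}.$$

Choose $K_0$ such that $\hat K_0\in C_c^\infty(-1,1)$ equals $1$ on $[-\frac12,\frac12]$. For $n\ge1$, define
$$\hat K_n(\theta)=\hat K_0(2^{-n}\theta)-\hat K_0(2^{1-n}\theta).$$
Then $\hat K_n$ is supported in $\{2^{n-2}\le|\theta|\le2^n\}$, we have $\int|K_n|\le C$, and $\sum_{n\ge0}\lambda*K_n=\lambda$ in the sense of distributions. Write
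$$\lambda*K_n(y)=\mathbb E\big((\Phi-\Phi_n)K_n(y-A(\mu))\big)+\mathbb E\big(\Phi_nK_n(y-A(\mu))\big).$$
The first term has norm at most $C2^{-cn}$ in $L^1(dy)$. The variable $\Phi_n$ is $\mathcal G_n$-measurable and vanishes off $G_n$. By Fourier inversion and (i), the second term is therefore bounded by $C2^n\exp(-2^{an})$, uniformly in $y$. Thus $\sum_n\lambda*K_n$ converges in $L^1_{\rm loc}$, and $\lambda$ has a density.

(b) The first assertion follows from (a) and $L(0)>0$. The second holds because a centered Gaussian measure on $C(T)$ gives positive mass to every ball around $0$.

(c) If the path stays between $x_-$ and $x_+$, the continuous function $L$ vanishes outside $(x_-,x_+)$, so that $A(\mu)=c$. Otherwise the path hits a finite endpoint of this interval. By maximality, that endpoint belongs to $D(\mu)$. Lemma 2 and (a) finish the proof. ∎

**Proof of Theorem 2.** Write $\mathbf L=(L(x_1),\dots,L(x_q))$ and fix $\chi\in C_c^\infty((0,\infty)^q)$. It suffices to show that $\mathbb E(\chi(\mathbf L)e^{i\theta\cdot\mathbf L})$ decays faster than every power of $|\theta|$. Choose $\eta>0$ such that $\chi$ is supported in $[2\eta,\infty)^q$. Write $\chi(y)=\int\tilde\chi(u)e^{iu\cdot y}du$ with a Schwartz function $\tilde\chi$.

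For large $\theta$, let $\theta_r$ be a coordinate of largest modulus, and define $n$ by $2^{n-2}<|\theta_r|\le2^{n-1}$. Apply Proposition 1 to $\delta_{x_r}$ and to a fixed ball $U$ centered at $x_r$ that contains none of the other levels. By (iv) and (4.2),
$$|A(\pi_n)-L(x_r)|\le\Gamma2^{-a\gamma n}.$$
Together with (ii), this shows that $\mathbb P(G_n^c,\ \chi(\mathbf L)\ne0)$ is negligible.

If $|u|\le2^{n-3}$, then (i) applies to $\nu=\sum_s(\theta_s+u_s)\delta_{x_s}$. Consequently,
$$\big|\mathbb E(1_{G_n}\chi(\mathbf L)e^{i\theta\cdot\mathbf L})\big|\le\exp(-2^{an})\int|\tilde\chi|+\int_{|u|>2^{n-3}}|\tilde\chi| ,$$
which is negligible as well. ∎

**Proof of Lemma 1.** (a) For $\mu*\varphi_\epsilon$ in place of $\mu$, the formula follows from Fubini's theorem, since $R_k(t)$ is independent of $\mathcal F_k$. As $\epsilon\to0$, we have $A(\mu*\varphi_\epsilon,J)\to A(\mu,J)$ almost surely. By (4.1), the convergence also holds in every $L^p$.

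(b) Both $\nabla\mu_k$ and $\nabla\mu_{k+1}$ are convolutions of $\nabla\mu_{k+2}$ with a Gaussian density $\varphi$ whose standard deviation is a fixed multiple of $\sigma_k$. Such a density satisfies $\varphi+\sigma_k|\nabla\varphi|\le Cw_k$. The Cauchy–Schwarz inequality and the form of $w_k$ give
$$|\nabla\mu_{k+1}|^2+\sigma_k^2|\nabla^2\mu_k|^2\le CQ_k,\qquad Q_k(y+z)\le e^{|z|/\sigma_k}Q_k(y).\tag{A.1}$$
It follows that
$$|\mu_{k+1}(y+z)-\mu_{k+1}(y)|\le C|z|e^{|z|/\sigma_k}Q_k(y)^{1/2}.$$
Take $y=S_k(t)$ and $z=R_k(t)-R_{k+1}(t)$. The vector $z$ is Gaussian and independent of $\mathcal F_k$, and its coordinates have variance $\sigma_k^2-\sigma_{k+1}^2$. Hence $\mu_{k+1}(S_{k+1}(t))-\mu_k(S_k(t))$ is conditionally centered, with conditional $L^p$ norm at most $C_p\sigma_kQ_k(S_k(t))^{1/2}$.

Its integral over a cube $K$ of generation $k$ therefore has squared conditional $L^p$ norm at most
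$$C_p\sigma_k^22^{-kN}\int_KQ_k(S_k(t))\,dt .$$
Within each of the $3^N$ classes, these integrals are conditionally independent. For independent centered variables and $p\ge2$, the Marcinkiewicz–Zygmund inequality gives $\|\sum Z_K\|_p^2\le C_p\sum\|Z_K\|_p^2$. This proves (b).

(c) We have $w_k\le Cw_k*\varphi_{\sigma_k}$. By (a), the integral is thus at most $C\,\mathbb E(A(g*w_k,J)\mid\mathcal F_k)$. Now apply Minkowski's inequality.

(d) By (a), the martingale $M_i(\mu,T_k)$, $i\ge k$, converges to $A(\mu,T_k)$. Young's inequality gives
$$\int|\nabla\mu_i|^2\le C\|\mu\|^22^{iH(d+2)}.\tag{A.2}$$
By (b), (c) and (4.1), the $i$th increment has $L^p$ norm at most $C_p\|\mu\|2^{-i\beta/2}$. Finally, (4.1) bounds $\|A(\mu)-A(\mu,T_k)\|_p$ by $C_p\|\mu\|2^{-k\beta}$. ∎

**Proof of Lemma 2.** Clearly $L(x)>0$ implies $x\in B(T)$. For the converse, consider the independent smooth stationary fields $P_i=R_i-R_{i+1}$, $i\ge0$. For $t\in T$, choose nested cubes $J_i\ni t$ of generation $i$, and let $J_i^*$ be the concentric cube with five times the side. Put
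$$\zeta_i(t)=\sup_{J_i^*}\big(2^{iH}|P_i|+2^{i(H-1)}|\nabla P_i|\big).$$
For fixed $t$, these variables are i.i.d. with finite exponential moments. The sum $\sum_{i\le n}\zeta_i(t)$ depends on $t$ only through $J_n$. Chernoff's bound, a union bound over the $2^{nN}$ cubes and the Borel–Cantelli lemma give a constant $C$ such that, almost surely,
$$\sup_{t\in T}\sum_{i\le n}\zeta_i(t)\le Cn\quad\text{for all large }n.$$

Suppose that $B(t)=x$. We have $S_k(t)-x=-\sum_{i\ge k}P_i(t)$ and $\nabla S_k=\nabla S_0+\sum_{i<k}\nabla P_i$. Therefore
$$d_k:=2^{kH}\sup_{J_k^*}|S_k-x|\le C\sum_{i\ge0}2^{-|i-k|\min(H,1-H)}\zeta_i(t)+o(1).$$
Averaging over $k\le n$ shows that $d_k\le C_0$ for infinitely many $k$, where $C_0$ is nonrandom. For $k\ge2$, the cube $J_k^*$ contains a cube of generation $k$ in $T_k$. Thus, almost surely on $\{x\in B(T)\}$, the following $\mathcal F_k$-measurable event occurs infinitely often: some cube $J\subset T_k$ of generation $k$ satisfies $\sup_J|S_k-x|\le C_02^{-kH}$.

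For such a cube, Lemma 1(a) gives $\mathbb E(L(x,J)\mid\mathcal F_k)\ge c2^{-k\beta}$. For $s,t\in J$, corresponding coordinates of $R_k(s)$ and $R_k(t)$ are nonnegatively correlated. Their difference has variance at least $c|s-t|^{2H}$, as one sees from the scales below $\min(2^{-k},|s-t|/2)$. The joint density of $(R_k(s),R_k(t))$ is therefore bounded by $C2^{kHd}|s-t|^{-Hd}$. Mollifying and using Fatou's lemma, we get
$$\mathbb E(L(x,J)^2\mid\mathcal F_k)\le C2^{-2k\beta}.$$

By the Cauchy–Schwarz inequality, $\mathbb P(L(x)>0\mid\mathcal F_k)\ge c$ for infinitely many $k$, almost surely on $\{x\in B(T)\}$. Lévy's zero–one law proves the lemma. ∎

**Proof of Proposition 1.** Put $\Theta=2^n$ and $\epsilon=\beta/(2N+4)$, so that $\epsilon<1/2$. Throughout, $n$ is sufficiently large.

*Step 1: Choice of scales.* Let $2\varrho$ be the radius of $U$, and let $U_i$ be the concentric open ball of radius $\varrho(2-1/i)$. Define
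$$I_i=\int_{U_i}|\nabla\mu_i|^2,\qquad V_i=\Theta^22^{-i(N+2H)}I_i .$$
The distribution $\nabla\mu$ does not vanish on $U_1$, and $\nabla\mu_i\to\nabla\mu$ as distributions. Hence $I_i\ge c$ for all large $i$. With (A.2), we obtain
$$c\,\Theta^22^{-i(N+2)}\le V_i\le C\Theta^22^{-i\beta}\quad\text{for large }i.\tag{A.3}$$
Let $k$ be the largest index with $V_k\ge\Theta^\epsilon$. By (A.3), it exists and satisfies
$$\frac n{N+2}-C\le k\le Cn .$$
Set
$$j=\Big\lfloor\frac{\epsilon n}{6N+4}\Big\rfloor,\qquad l=k-j,\qquad m=k+j .$$
Then $j,l\ge cn$. We let $\pi_n$ be the probability measure with density
$$\pi=I_k^{-1}1_{U_k}|\nabla\mu_k|^2 .$$
If $\mu=\delta_x$ with $x$ the center of $U$, Gaussian scaling gives $\int|y-x|\pi(y)dy\le C\sigma_k$. This proves (iv).

For $i\ge k$, the distance from $U_{k+1}$ to $U_{i+2}^c$ is at least $\varrho(i+2)^{-2}$. Moreover $|\nabla\mu_{i+2}|\le C2^{iH(d+1)}$, while $w_i$ decays exponentially on the scale $2^{-iH}$. Thus
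$$Q_i\le\big(1_{U_{i+2}}|\nabla\mu_{i+2}|^2\big)*w_i+1\quad\text{on }U_{k+1}.$$
Lemma 1(c), (4.1) and $I_{i+2}\ge c$ now give
$$\Big\|\int_J(1_{U_{k+1}}Q_i)(S_i(t))\,dt\Big\|_p\le C_pb^\beta I_{i+2}\tag{A.4}$$
in two cases: if $J\subset T_l$ is a cube of generation $m$, $b=2^{-m}$ and $i\ge m$; and if $J=T_l$, $b=1$ and $i=k$.

*Step 2: Factorization.* Let $t_*$ be the center of $T$. Choose a function $e\ge0$ of unit $L^2$ norm, supported in $\{|u-t_*|<\frac14,\ \frac18<s<\frac14\}$. Then $h(t)=\langle\kappa_t,e\rangle$ is smooth, nonnegative and supported in $T$, and $\int h>0$.

Let $\mathcal J$ be the family of cubes of generation $m$ in $T_l$. For $J=t_J+2^{-m}T\in\mathcal J$, put
$$e_J(u,s)=2^{m(N+1)/2}e\big(2^m(u-t_J),2^ms\big),\qquad\xi_J=W(e_J),$$
$$h_J(t)=\langle\kappa_t,e_J\rangle=2^{-mH}h\big(2^m(t-t_J)\big).$$
The $e_J$ are orthonormal and vanish on the region generating $\mathcal F_m$. Let $\mathcal G_n$ be generated by the variables $W(g)$ with $g$ orthogonal to all $e_J$. Then $\mathcal F_m\subset\mathcal G_n$, the $\xi_J$ are independent of $\mathcal G_n$, and (5.1) holds with a $\mathcal G_n$-measurable $Y$. Property (iii) follows from Lemma 1(d), applied to $\delta_x$ at generation $l$.

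Let $\xi_J'$ be further independent standard Gaussian vectors, and put $B'=Y+\sum_J\xi_J'h_J$. This is the fractional Brownian motion built from the noise in which each $\xi_J$ is replaced by $\xi_J'$. It has the same smooth parts $S_i$, $i\le m$, as $B$. Denote its additive functionals by $A'$, and define
$$D_J=A(\mu,J)-A'(\mu,J),\qquad\Omega_J^*=\big\{B(J)\cup B'(J)\subset U,\ \Theta|D_J|\le1\big\},$$
$$g_J=\mathbb E\big(\Theta^2D_J^21_{\Omega_J^*}\mid\mathcal G_n\big)\in[0,1].$$
Note that $g_J$ is a function of $Y|_J$.

Let $\nu$ be as in (i). Given $\mathcal G_n$, the variables $A(\nu,J)$, $J\in\mathcal J$, are independent, and the rest of $A(\nu)$ is fixed. On $\Omega_J^*$ we have $A(\nu,J)-A'(\nu,J)=\theta D_J$. Since $1-\cos y\ge y^2/3$ for $|y|\le1$,
$$\big|\mathbb E(e^{iA(\nu,J)}\mid\mathcal G_n)\big|^2=\mathbb E\big(\cos(A(\nu,J)-A'(\nu,J))\mid\mathcal G_n\big)\le1-cg_J .$$
Hence (i) holds with
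$$G_n=\Big\{\sum_{J\in\mathcal J}g_J\ge\Theta^{\epsilon/4}\Big\}.$$
It remains to prove (ii).

*Step 3: Single cubes have small fluctuations.* Let $\Omega_J\in\mathcal F_k$ be the event that $S_k(J)$ meets $U_k$. We claim that
$$\max_{J\in\mathcal J}\mathbb P(\Omega_J\setminus\Omega_J^*)\ \text{ is negligible.}\tag{A.5}$$
Let $\Omega_0$ be the event that
$$\sup_T|\nabla S_k|\le2^{k(1-H)+j/2}\quad\text{and}\quad\sup_T|R_i|\le2^{-kH/2}\ \text{ for all }i\ge k .$$
By (4.4), $\mathbb P(\Omega_0^c)$ is negligible. On $\Omega_0\cap\Omega_J$, the sets $B(J)$ and $S_i(J)$, $i\ge k$, lie within distance $C2^{-kH/2}$ of $U_k$. They are therefore contained in $U_{k+1}$. By Lemma 1(a), we have on this event
$$A(\mu,J)-M_m(\mu,J)=X_J:=\sum_{i\ge m}\big(M_{i+1}(\mu,J)-M_i(\mu,J)\big)1_{\{S_i(J)\subset U_{k+1}\}}.$$
Lemma 1(b) and (A.4) give
$$\Theta\|X_J\|_p\le C_p2^{-m\beta/2}\sum_{i\ge m}V_{i+2}^{1/2}.$$
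By maximality of $k$ and (A.3), each $V_{i+2}$ is at most $\min(\Theta^\epsilon,C\Theta^22^{-i\beta})$. The sum is thus at most $Cn\Theta^{\epsilon/2}$. Since $2^{-m\beta/2}\le C\Theta^{-\epsilon}$, we get
$$\Theta\|X_J\|_p\le C_pn\Theta^{-\epsilon/2}.$$
The same argument applies to $B'$, which has the same $\Omega_J$ and $M_m(\mu,J)$. This proves (A.5).

*Step 4: The total variance is large.* Put $z(t)=\nabla\mu_k(S_k(t))$. The pair $(\xi_J,R_k(t))$, $t\in J$, is independent of $\mathcal F_k$ and has cross-covariance $h_J(t)I_d$. Gaussian integration by parts, with mollification as in Lemma 1(a), yields
$$\mathbb E(\xi_JA(\mu,J)\mid\mathcal F_k)=\int_Jh_Jz\,dt .$$
On the other hand, $\mathbb E(\xi_JA'(\mu,J)\mid\mathcal F_k)=0$. Because $\int h>0$, every smooth $v$ satisfies the Poincaré inequality
$$c\int_T|v|^2\le\Big|\int_Thv\Big|^2+\int_T|\nabla v|^2 .$$
Bessel's inequality and rescaling now give
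$$\mathbb E(D_J^2\mid\mathcal F_k)\ge\Big|\int_Jh_Jz\Big|^2\ge2^{-m(N+2H)}\Big(c\int_J|z|^2-2^{-2m}\int_J|\nabla z|^2\Big).\tag{A.6}$$

Define
$$\Lambda=2^{-j(N+2H)}V_k,\qquad Z=\frac{2^{-2m}}{I_k}\sum_J1_{\Omega_J}\int_J|\nabla z|^2,\qquad\rho=\Theta^2\sum_JD_J^21_{\Omega_J\setminus\Omega_J^*}.$$
Observe that $1_{\Omega_J}|z(t)|^2\ge I_k\pi(S_k(t))$ for $t\in J$. Multiply (A.6) by $\Theta^21_{\Omega_J}$, sum over $J$ and condition on $\mathcal F_l$. The result is
$$\sum_J\mathbb E(g_J\mid\mathcal F_l)\ge\Lambda\,\mathbb E\Big(c\int_{T_l}\pi(S_k(t))\,dt-Z\ \Big|\ \mathcal F_l\Big)-\mathbb E(\rho\mid\mathcal F_l).\tag{A.7}$$
We treat the three terms in turn.

First, there are at most $2^{Cn}$ cubes, and $\|D_J\|_4\le C$. By (A.5) and the Cauchy–Schwarz inequality, $\mathbb E\rho$ is negligible.

Second, on $\Omega_0$, inequality (A.1) gives $|\nabla z|^2\le C2^{2k+j}Q_k(S_k)$. Therefore
$$Z1_{\Omega_0}\le\frac{C2^{-j}}{I_k}\int_{T_l}(1_{U_{k+1}}Q_k)(S_k(t))\,dt .$$
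Since $V_{k+2}<V_k$, we have $I_{k+2}\le CI_k$. Thus (A.4) gives $\|Z1_{\Omega_0}\|_p\le C_p2^{-j}$. The bound $|\nabla^2\mu_k|\le C2^{kH(d+2)}$ and (4.4) give $\|Z\|_{2p}\le C_p2^{Cn}$, so that $\|Z1_{\Omega_0^c}\|_p$ is negligible. Hence $\|Z\|_p\le C_p2^{-j}$.

Third, with $\tau^2=\sigma_l^2-\sigma_k^2=\sigma_l^2(1-2^{-2jH})$,
$$\mathbb E\Big(\int_{T_l}\pi(S_k(t))\,dt\ \Big|\ \mathcal F_l\Big)=\int_{T_l}(\pi*\varphi_\tau)(S_l(t))\,dt .$$
If $|y|\le2^{jH/2}\sigma_l$, then $\varphi_\tau(y)\ge\frac12\varphi_{\sigma_l}(y)$. For all other $y$, we have $\varphi_{\sigma_l}(y)\le C\sigma_l^{-d}\exp(-2^{jH}/2)$, which is negligible. The last integral is therefore at least $\frac12M_l(\pi_n,T_l)-o(1)$, with a nonrandom error. By Lemma 1(d),
$$\|M_l(\pi_n,T_l)-A(\pi_n)\|_p\le C_p2^{-l\beta/2}.$$

Insert these estimates into (A.7). Outside an event of negligible probability, $A(\pi_n)\ge\eta$ implies
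$$\sum_J\mathbb E(g_J\mid\mathcal F_l)\ge c\eta\Lambda-1.\tag{A.8}$$

*Step 5: Concentration.* For each cube $K\subset T_l$ of generation $l$, put
$$\bar g_K=2^{-2jN}\sum_{J\subset K}g_J\in[0,1],$$
and let $\Sigma=\sum_K\mathbb E(\bar g_K\mid\mathcal F_l)$. The choice of $j$ gives
$$2^{-2jN}\Lambda\ge2^{-j(3N+2)}\Theta^\epsilon\ge\Theta^{\epsilon/2}.$$
So (A.8) implies $\Sigma\ge c\eta\Theta^{\epsilon/2}-1$.

On $J$ we have $Y=S_l+R_l-\xi_Jh_J$. Thus $\bar g_K$ depends only on $S_l$ and on the noise in the region (4.3) of $K$ at generation $l$. Given $\mathcal F_l$, the $\bar g_K$ are consequently independent within each of the $3^N$ classes. Apply Hölder's inequality across the classes, and use $e^{-y}\le1-(1-e^{-1})y$ on $[0,1]$. This gives
$$\mathbb E\Big(\exp\Big(-3^{-N}\sum_K\bar g_K\Big)\ \Big|\ \mathcal F_l\Big)\le\exp\big(-3^{-N}(1-e^{-1})\Sigma\big).$$
By Markov's inequality,
$$\mathbb P\Big(\sum_K\bar g_K\le\Sigma/2\ \Big|\ \mathcal F_l\Big)\le e^{-c\Sigma}.$$
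Hence, outside an event of negligible probability, $A(\pi_n)\ge\eta$ implies
$$\sum_Jg_J\ge\sum_K\bar g_K\ge\Sigma/2\ge\Theta^{\epsilon/4}.$$
This proves (ii). ∎
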